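\documentclass[onecolumn,12pt,journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\cw}{c_{\mathrm w}}
\newcommand{\cs}{c_{\mathrm s}}
\newcommand{\gf}{g_{\mathrm{firm}}}
\newcommand{\Gf}{G_{\mathrm{firm}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Sharp Recovery Thresholds\\ for Nonconvex Shrinkage Penalties}
\author{Claude}
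\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nonconvex penalties, such as those induced by $p$-shrinkage and firm thresholding, are observed to recover sparse signals from fewer measurements than the $\ell^1$ norm. Woodworth and Chartrand proved exact recovery for these penalties when their parameters are chosen according to the matrix and the data. We determine, to leading order, how many Gaussian measurements a fixed penalty needs. For $k\to\infty$ and $k=o(n)$, minimizing a concave penalty $G$ recovers a $k$-sparse vector $x\in\R^n$ above $2k_G(x)\log(n/k)$ measurements and fails below, where the \emph{effective sparsity} $k_G(x)\le k$ is given by a deterministic formula. We also find the sharp threshold for recovery on all supports at once, and prove stability down to both thresholds. The results include the $\ell^p$ quasinorms for all $0<p<1$. For example, $\ell^{2/3}$ needs asymptotically one quarter as many measurements as $\ell^1$ for a signal whose nonzero entries have equal magnitude.
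\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} basic quantitative question of compressed sensing \cite{crt,donoho} is how many measurements a given reconstruction method needs. For the $\ell^1$ norm and Gaussian measurements the answer is known precisely \cite{dt,almt}. Nonconvex penalties are used because they appear to need fewer \cite{cs08,chartrand09,chartrand14,wc}, but their theory consists mostly of sufficient conditions and of predictions from statistical physics. In this paper we prove matching conditions for success and for failure, for a broad class of concave penalties, when the sparsity is sublinear in the dimension.

\subsection{Compressed sensing}

A signal $x\in\R^n$ with at most $k$ nonzero entries is observed through $b=Ax$, where $A\in\R^{m\times n}$ and $m<n$. Given a penalty $G(w)=\sum_i g(w_i)$, one solves
\begin{equation}\label{eq:geq}
\min_w G(w)\ \text{ subject to } Aw=b.
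\end{equation}
We say that $x$ is \emph{recovered} if $G(w)>G(x)$ for every other feasible $w$, and that recovery \emph{fails} if $G(w)<G(x)$ for some feasible $w$. For random $A$ there are two natural thresholds for $m$. The \emph{weak} threshold concerns one signal, chosen before $A$ is drawn. The \emph{strong} threshold concerns all signals of a class at once.

\subsection{$\ell^1$ relaxation}

For $G=\norm{\cdot}_1$, Gaussian $A$, and $k/n\to0$, Donoho and Tanner \cite{dt} obtained the weak and strong thresholds
\begin{equation}\label{eq:dt}
m\sim2k\log(n/k)\qquad\text{and}\qquad m\sim2e\,k\log(n/k).
\end{equation}
For a convex penalty, recovery is decided by the cone of descent directions at $x$, and the weak threshold is the statistical dimension of that cone \cite{almt}. This reduction is lost without convexity, since a strict local minimizer may be beaten by a distant point.

\subsection{$\ell^p$ relaxations ($0<p<1$)}

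Chartrand and Staneva \cite{cs08} showed that $C_1(p)k+pC_2(p)k\log(n/k)$ Gaussian measurements suffice for $\ell^p$ recovery of all $k$-sparse vectors. Foucart, Pajor, Rauhut and Ullrich \cite{fpru} proved a lower bound of the same form, with different constants. Wang, Xu and Tang \cite{wxt} found sharp thresholds in the limit $m/n\to1$ and bounds at other ratios, and Stojnic \cite{stojnic} gave sufficient conditions by Gaussian comparison. A replica calculation \cite{zheng} predicts, for optimally tuned $\ell^p$-regularized least squares with proportional dimensions, a noiseless transition that is the same for all $p<1$. To our knowledge, the constants that replace $2$ and $2e$ in \eqref{eq:dt} were not known for any $0<p<1$. We compute both, and they depend on $p$.

\subsection{Generalized shrinkage}

Penalties induced by shrinkage mappings have explicit proximal mappings, which makes them convenient in algorithms \cite{chartrand14}. The exact recovery theorem of Woodworth and Chartrand \cite{wc} for such penalties assumes that any $m$ columns of $A$ are linearly independent, that $2k\le m$, and that
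\begin{equation}\label{eq:wc}
k\,g(2\beta_0)<(m+1-k)\,g(\alpha_0).
\end{equation}
Here $\alpha_0$ and $\beta_0$ are the extreme magnitudes of the nonzero entries of all feasible vectors with at most $m$ nonzero entries. The condition can be met by adapting the penalty to $A$ and $b$. For a fixed shrinkage penalty and a large Gaussian matrix it is violated with high probability (Remark~\ref{rem:wc}). Null space conditions show that concave penalties do at least as well as $\ell^1$ in uniform recovery \cite{gn,tw}, and replica and message passing analyses are available for particular penalties \cite{so,mro}. These do not give a rigorous threshold for the global minimizer.

We replace \eqref{eq:wc}, for Gaussian matrices and $k=o(n)$, by the condition
\[
m>2\,k_G(x)\log(n/k),
\]
which is sufficient and necessary up to a factor $1+o(1)$. The number $k_G(x)$ depends only on the penalty and the signal. Section~\ref{sec:pen} defines it and gives examples. Section~\ref{sec:exact} proves the main result, Theorem~\ref{thm:main}, which also gives the strong threshold, and applies it to firm thresholding, $\ell^p$, and $p$-shrinkage. Section~\ref{sec:stab} shows that stability requires no additional measurements at leading order.

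\section{Generalized shrinkage penalties}\label{sec:pen}

Throughout, $G(w)=\sum_i g(w_i)$, where
\begin{enumerate}[I)]
\item $g$ is even, continuous, and not identically zero, with $g(0)=0$;
\item $g$ is nondecreasing and concave on $[0,\infty)$; and
\item $\int_0^t g(s)\,ds/s=O(g(t))$ as $t\to0^+$.
\end{enumerate}
By I and II, $g(t)/t$ is positive and nonincreasing on $(0,\infty)$, and $G$ satisfies the triangle inequality. Condition III holds whenever $g(t)\sim Ct^p$ as $t\to0^+$ with $C>0$ and $0<p\le1$. We write $\norm{\cdot}$ for the Euclidean norm of a vector and the operator norm of a matrix. The vector $h_T$ agrees with $h$ on $T\subset[n]$ and vanishes elsewhere, and $A_T$ consists of the columns indexed by $T$.

\subsection{$p$-shrinkage and firm thresholding}

For $\lambda>0$ and $p<1$, $p$-shrinkage \cite{chartrand09} reduces a magnitude $t$ to $\max\{t-\lambda^{2-p}t^{p-1},0\}$. It is the proximal mapping of $\lambda G_p$, where $g_p$ is strictly concave on $[0,\infty)$ and is given by \cite{wc}
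\begin{equation}\label{eq:gp}
g_p\bigl(\lambda(u-u^{p-1})\bigr)=\lambda\Bigl(\frac{u^p-1}{p}+\frac{1-u^{2p-2}}2\Bigr),\qquad u\ge1.
\end{equation}
For $p=0$ the first fraction is read as $\log u$. Firm thresholding \cite{gb} with upper threshold $\mu$ induces the minimax concave penalty \cite{zhang,wc},
\[
\gf(t)=\begin{cases}|t|-t^2/(2\mu)&\text{if }|t|\le\mu,\\ \mu/2&\text{if }|t|\ge\mu.\end{cases}
\]
Both penalties have slope $1$ at $0^+$, so they satisfy I--III and $g(t)\le|t|$.

\subsection{Effective sparsity}

\begin{definition}
For $\sigma,R\ge0$ and $\kappa>0$, let
\begin{equation}\label{eq:defs}
W(\sigma)=\inf_{0<z\le1}\frac{g(\sigma z)}{z(2-z)},\qquad
\Psi(\sigma)=2\int_0^\sigma\frac{W(s)}s\,ds,\qquad
\Phi_\kappa(R)=\kappa\,\Psi\Bigl(\frac R{\sqrt\kappa}\Bigr).
\end{equation}
\end{definition}

In terms of shrinkage, $\sigma^2/(2W(\sigma))$ is the smallest weight $\lambda$ for which $0$ is a proximal point of $\lambda g$ at $\sigma>0$. The function $\Phi_\kappa(R)$, with $\kappa=m/(2\log(n/k))$, will turn out to be the least penalty at which columns outside the support of the signal can cancel a residual of norm $R$.

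\begin{lemma}\label{lem:basic}
The functions in \eqref{eq:defs} have the following properties.
\begin{enumerate}[(a)]
\item $W$ is nondecreasing and concave, $g/2\le W\le g$, and
\begin{equation}\label{eq:W}
W(\sigma)(2\sigma\tau-\tau^2)\le\sigma^2g(\tau)\qquad(\sigma,\tau\ge0).
\end{equation}
\item $\Psi$ is finite, strictly increasing, concave and subadditive, and $\Psi\ge2W\ge g$.
\item If $\kappa'\le\kappa$, then $(\kappa'/\kappa)\Phi_\kappa\le\Phi_{\kappa'}\le\sqrt{\kappa'/\kappa}\,\Phi_\kappa$. If $\kappa=\sum_i\kappa_i$ and $R^2=\sum_iR_i^2$, then $\sum_i\Phi_{\kappa_i}(R_i)\le\Phi_\kappa(R)$. In particular, $G(v)\le\Phi_k(\norm v)$ for $k$-sparse $v$.
\item For each $\bar\sigma>0$ there is $K\ge1$ such that $\Psi(\sigma)\le Kg(\sigma)$ and $\Psi(\delta^K\sigma)\le\delta\Psi(\sigma)$ for all $\sigma\le\bar\sigma$ and $0<\delta\le1$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(a) $W$ is an infimum of nondecreasing concave functions. The two bounds follow from $g(\sigma z)\ge zg(\sigma)$ and from the choice $z=1$. For $\tau\le\sigma$, \eqref{eq:W} is the definition. For $\tau>\sigma$, its left side is at most $\sigma^2g(\sigma)$.

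(b) Finiteness follows from III. The derivative $\Psi'(s)=2W(s)/s$ is positive and nonincreasing, and $\Psi(\sigma)\ge\sigma\Psi'(\sigma)$.

(c) The first claim follows from $\Psi(\sigma)\le\Psi(t\sigma)\le t\Psi(\sigma)$ for $t\ge1$. The second is Jensen's inequality for the concave function $r\mapsto\Psi(\sqrt r)$, with weights $\kappa_i/\kappa$. For the third, use $g\le\Phi_1$.

(d) By III and continuity, $\Psi/g$ is bounded on $(0,\bar\sigma]$ by some $K\ge1$. Then $(\log\Psi)'(s)\ge1/(Ks)$ there, and we integrate from $\delta^K\sigma$ to $\sigma$.
\end{IEEEproof}

By (c), for $R>0$ the continuous map $\kappa\mapsto\Phi_\kappa(R)$ increases strictly from $0$ to $\infty$.

\begin{definition}
The \emph{effective sparsity} $k_G(x)$ of $x\ne0$ is the smallest $\kappa>0$ such that
\begin{equation}\label{eq:kG}
G(x)-G(x+v)\le\Phi_\kappa(\norm v)\qquad\text{for all }v\in\R^n.
\end{equation}
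\end{definition}

Replacing $v_i$ by $-\operatorname{sign}(x_i)\min\{|v_i|,|x_i|\}$ does not decrease the left side or increase the right side. Hence it suffices to test vectors with $|v_i|\le|x_i|$ for all $i$, and
\begin{equation}\label{eq:kG2}
G(x)-G(x+v)\le\Phi_{k_G(x)}\bigl(\min\{\norm v,\norm x\}\bigr).
\end{equation}
The triangle inequality and Lemma~\ref{lem:basic}(c) show that $\kappa=\norm x_0$ satisfies \eqref{eq:kG}, while $v=-x$ excludes small $\kappa$. Thus $k_G(x)$ exists and $0<k_G(x)\le\norm x_0$.

\begin{definition}
For $\chi\ge0$, let $\eta(\chi)$ be the root in $(0,1]$ of $\eta-1-\log\eta=\chi$. For $a>0$, the \emph{weak constant} $\cw(a)$ and the \emph{strong constant} $\cs(a)$ are the solutions $c>0$ of
\begin{equation}\label{eq:cwcs}
\Phi_c(a)=g(a)\qquad\text{and}\qquad\Phi_c\bigl(a\sqrt{\eta(1/c)}\bigr)=g(a),
\end{equation}
respectively.
\end{definition}
Both left sides increase continuously and strictly from $0$ to $\infty$ with $c$, so the solutions exist and are unique.

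\begin{lemma}\label{lem:scalar}
If $a,c,\vartheta>0$ and $\Phi_c(\vartheta a)\ge g(a)$, then
\begin{equation}\label{eq:scalar}
g(a)-g(a+v)\le\Phi_c\bigl(\vartheta\min\{|v|,a\}\bigr)\qquad(v\in\R).
\end{equation}
Consequently $k_G(x)\le\sum_{i\in\supp x}\cw(|x_i|)$, with equality if the nonzero entries of $x$ have equal magnitude. Moreover $\cw(a)\le1$ and $\cs(a)\le e$, and both inequalities are strict unless $g$ is linear on $[0,a]$.
\end{lemma}
\begin{IEEEproof}
With $t=\min\{|v|,a\}$, the left side of \eqref{eq:scalar} is at most $g(a)-g(a-t)$. This is convex in $t\in[0,a]$, while $\Phi_c(\vartheta t)$ is concave, and the required inequality holds at both endpoints. Summing \eqref{eq:scalar} with $\vartheta=1$ and using Lemma~\ref{lem:basic}(c) gives the bound on $k_G(x)$. If $x$ has $k$ nonzero entries of magnitude $a$, then $v=-x$ in \eqref{eq:kG} gives $g(a)\le\Phi_{\kappa/k}(a)$, so equality holds.

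Finally, $\Psi(a)\ge\int_0^ag(s)\,ds/s\ge g(a)$, and the last inequality is strict unless $g$ is linear on $[0,a]$. We have $\Phi_1(a)=\Psi(a)$. Since $\eta(1/e)=1/e$, we also have $\Phi_e(a\sqrt{\eta(1/e)})=e\Psi(a/e)\ge\Psi(a)$.
\end{IEEEproof}

\subsection{Example}

Consider signals with $k$ nonzero entries, all of magnitude $a$. By Theorem~\ref{thm:main} below, the weak and strong thresholds are $2\cw(a)\,k\log(n/k)$ and $2\cs(a)\,k\log(n/k)$. Solving \eqref{eq:cwcs} with the formulas for $\Psi$ found in Section~\ref{sec:exact} gives the following values, with decimals rounded.
\begin{center}
\begin{tabular}{l|ccccc}
 & $\ell^1$ & $\ell^{2/3}$ & $\ell^{1/2}$ & firm, $\mu=a$ & firm, $\mu=a/10$\\ \hline
weak, $2\cw$ & $2$ & $1/2$ & $0.35$ & $0.64$ & $0.23$\\
strong, $2\cs$ & $2e\approx5.44$ & $1.51$ & $0.97$ & $2.49$ & $0.58$
\end{tabular}
\end{center}
The first column agrees with \eqref{eq:dt}.

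\section{Exact recovery}\label{sec:exact}

Except in statements declared to hold for any matrix, $A$ has independent $N(0,1/m)$ entries, $g$ is fixed, and $n\to\infty$ with
\begin{equation}\label{eq:regime}
k\to\infty,\qquad\frac nk\to\infty,\qquad
\kappa:=\frac m{2\log(n/k)},\qquad\frac\kappa k\to c\in(0,\infty).
\end{equation}
Thus $m\sim2ck\log(n/k)$. It follows that $k=o(m)$, $\log n=o(m)$, and $\log(n/m)\sim\log(n/k)$. We write \emph{w.h.p.}\ for ``with probability tending to $1$.''

We first bound from below the penalty that a null vector must carry outside a set $T$, and then construct vectors that attain the bound. For the lower bound we use a property of $A$ that controls several sparse vectors jointly. For a positive definite $j\times j$ matrix $Q$, let
\[
D(Q)=\tr Q-\log\det Q-j,
\]
and let $D(Q)=\infty$ for other symmetric matrices.

\begin{definition}
A matrix $A$ has the \emph{Log-Determinant Isometry Property} LDIP$(\kappa,\chi,d)$ on $T\subset[n]$ if
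\[
D(U^{\top}A^{\top}AU)\le\chi+|S|/\kappa
\]
whenever $S\subset T^c$, $|S|\le d\kappa$, and $U$ has at most $d$ columns, which are orthonormal and supported in $T\cup S$.
\end{definition}

For one column, this bounds sparse eigenvalues. Such bounds for Gaussian matrices are studied in \cite{bt}, and for fixed sparsity the function $\eta-1-\log\eta$ governs the extreme principal submatrices of Wishart matrices \cite{djpy}. We will apply the property along a nested sequence of supports, in the manner of the first moment constraints of the generalized random energy model \cite{derrida}.

\begin{lemma}\label{lem:ldip}
Fix $d$ and $\varepsilon>0$. If $T$ is deterministic and $|T|\le k$, then w.h.p.\ $A$ has LDIP$(\kappa,\varepsilon,d)$ on $T$. Also, w.h.p.\ $A$ has LDIP$(\kappa,1/c+\varepsilon,d)$ on every $T$ with $|T|\le k$.
\end{lemma}
\begin{IEEEproof}
For a fixed $U$ with $j\le d$ orthonormal columns, $Q_U=U^\top A^\top AU$ is the mean of $m$ independent copies of $\xi\xi^\top$, where $\xi\sim N(0,I_j)$. The logarithmic moment generating function $M\mapsto-\frac12\log\det(I-2M)$ is finite near $0$, and its Legendre transform is $D/2$. The set $\{D\ge z\}$ is closed, so Cram\'er's theorem \cite{dz} gives, for each fixed $z$,
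\[
\P(D(Q_U)\ge z)\le e^{-mz/2+o(m)}.
\]

Fix $s\ge0$. For the first claim, let $\chi_0=0$ and let $V$ range over the sets $T\cup S$ with $|S|\le s\kappa$. For the second, let $\chi_0=1/c$ and let $V$ range over all sets of size at most $k+s\kappa$. In either case there are at most $e^{(\chi_0+s)m/2+o(m)}$ sets $V$. For fixed $\gamma\in(0,1/2]$ and each $j\le d$, the matrices with $j$ orthonormal columns supported in $V$ contain a $\gamma$-net, in the Frobenius norm, of size $e^{O(k)}=e^{o(m)}$. By a union bound, w.h.p.
\[
D(Q_U)\le z_0:=\chi_0+s+\varepsilon/3
\]
at all points of all these nets.

The set $\{D\le z_0\}$ is a compact subset of the positive definite cone. The nets for $j=1$ therefore give $\norm{A_V}\le C$ for all $V$, with $C$ depending only on $z_0$. So every $Q_U$ with $U$ supported in some $V$ lies within $2C^2\gamma$ of $\{D\le z_0\}$. If $\gamma$ was chosen small enough, uniform continuity gives $D(Q_U)\le z_0+\varepsilon/3$. We finish by letting $s$ run over the finitely many multiples of $\varepsilon/3$ in $[0,d+\varepsilon]$.
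\end{IEEEproof}

The next lemma limits how much one new vector can shorten a residual. The path in its proof is suggested by F\"ollmer's way of steering Brownian motion to a prescribed law (see \cite{lehec}), although the argument is deterministic.

\begin{lemma}\label{lem:step}
Let $f$ be continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$, with $rf'(r)^2-f'(r)\le q$ for all $r>0$. Let $P$ be the orthogonal projection onto a subspace that contains $y$ but not $z$, and let $\nu=\norm{z-Pz}^2$. Then for all $v>0$,
\[
f(\norm y^2)-f(\norm{y+\sqrt v\,z}^2)\le qv+\norm z^2-1-\log\nu.
\]
\end{lemma}
\begin{IEEEproof}
For $s\in[0,1]$, put $y_s=y+s\sqrt v\,Pz$ and
\[
r(s)=\norm{y_s}^2+vs\bigl(1+(\nu-1)s\bigr).
\]
Then $r(0)=\norm y^2$, $r(1)=\norm{y+\sqrt v\,z}^2$, and $r(s)>0$ for $s>0$. Since $r'-v=2\sqrt v\,\langle y_s,Pz\rangle+2v(\nu-1)s$, the Cauchy--Schwarz inequality gives
\[
\frac{(r'-v)^2}{4vr}\le\norm{Pz}^2+\frac{(\nu-1)^2s}{1+(\nu-1)s}.
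\]
The integral of the right side over $[0,1]$ is $\norm{Pz}^2+\nu-1-\log\nu=\norm z^2-1-\log\nu$. It remains to integrate
\[
-f'(r)r'=-vf'(r)-f'(r)(r'-v)\le v\bigl(rf'(r)^2-f'(r)\bigr)+\frac{(r'-v)^2}{4vr}.
\]
\end{IEEEproof}

\begin{proposition}\label{prop:lower}
Given $g$, $\bar\sigma>0$, $\chi\ge0$ and $\varepsilon\in(0,1)$, there is $d$ with the following property. Let $\kappa\ge8/\varepsilon$, and let $A$ be any matrix with LDIP$(\kappa,\chi,d)$ on $T$. Then for all $h\in\R^n$ and $0\le R\le\min\{\sqrt{\eta(\chi)}\,\norm{h_T},\bar\sigma\sqrt\kappa\}$,
\begin{equation}\label{eq:lower}
G(h_{T^c})\ge(1-\varepsilon)\Phi_\kappa(R)-\Phi_\kappa(\norm{Ah}).
\end{equation}
\end{proposition}
\begin{IEEEproof}
Take $K$ from Lemma~\ref{lem:basic}(d), and set
\[
\delta=\varepsilon/4,\qquad M=(1+\sqrt\chi)^2/\delta^2,\qquad\theta=\delta^K/(4M).
\]
Choose integers $J_0>2K/(\delta\theta)$ and $d\ge\max\{J_0+1,2M\}$. Let $\sigma=R/\sqrt\kappa$. We may assume that $\sigma>0$ and
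\begin{equation}\label{eq:apriori}
G(h_{T^c})\le\kappa\Psi(\sigma)\le K\kappa\,g(\sigma),
\end{equation}
since otherwise \eqref{eq:lower} is immediate.

\emph{Step 1: blocks.} Let $N=\lfloor\delta\kappa\rfloor\ge\delta\kappa/2$. As in \cite{crt}, sort the nonzero entries of $h_{T^c}$ by decreasing magnitude and cut them into blocks of $N$ entries, the last possibly shorter. Let $B_1,\dots,B_J$ be the first $J_0$ blocks, or all blocks if there are fewer, and let $B$ be their union. The numbers $t_j=\norm{h_{B_j}}/\sqrt N$ are positive and nonincreasing, and
\begin{equation}\label{eq:shift}
Ng(t_j)\le G(h_{B_{j-1}})\qquad(j\ge2).
\end{equation}
Put $u_0=h_T/\norm{h_T}$ and $u_j=h_{B_j}/\norm{h_{B_j}}$. Define the residuals
\[
y_0=Ah_T/\sqrt\kappa,\qquad
y_j=y_{j-1}+Ah_{B_j}/\sqrt\kappa=y_{j-1}+t_j\sqrt{N/\kappa}\,Au_j.
\]
Let $Q_j$ be the Gram matrix of $Au_0,\dots,Au_j$, which is nonsingular by the LDIP. Let $\Delta_0=D(Q_0)$ and $\Delta_j=D(Q_j)-D(Q_{j-1})$. If $\nu_j$ is the squared distance from $Au_j$ to the span of $Au_0,\dots,Au_{j-1}$, then $\det Q_j=\nu_j\det Q_{j-1}$. Hence $\Delta_j=\norm{Au_j}^2-1-\log\nu_j$. The LDIP gives
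\begin{equation}\label{eq:budget}
\sum_{i=1}^j(\Delta_i-N/\kappa)\le\chi-\Delta_0\qquad(0\le j\le J).
\end{equation}

\emph{Step 2: the effect of one block.} Let $\bar\omega=W(\sigma)$ and
\[
F(r)=\int_0^r\min\{W(\sqrt s),\bar\omega\}\,\frac{ds}s.
\]
Then $F(r)\le\Psi(\sqrt r)$ for all $r$, and $F(r)=\Psi(\sigma)+\bar\omega\log(r/\sigma^2)$ for $r\ge\sigma^2$.

With $g'$ denoting the right derivative, put $\omega(t)=g(t)-tg'(t)/2$ and $\xi(t)=g'(t)/(2t)$ for $t>0$. Concavity and the inequality $\tau-t\le(\tau^2-t^2)/(2t)$ give
\[
g(\tau)\le\omega(t)+\xi(t)\tau^2\qquad(\tau\ge0),
\]
with equality at $\tau=t$. The function $\omega$ is positive and nondecreasing, because it is the average of $g(t)$ and the tangent intercept $g(t)-tg'(t)$. Define
\[
(\omega_j,\xi_j)=\begin{cases}(\bar\omega,0)&\text{if }j=1\text{ or }\omega(t_j)\ge\bar\omega,\\(\omega(t_j),\xi(t_j))&\text{otherwise.}\end{cases}
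\]
Then $\bar\omega=\omega_1\ge\omega_2\ge\dots>0$, and $\omega_j+\xi_jt_j^2\le g(t_j)$ for $j\ge2$. We also have
\[
F'(r)\bigl(2\sqrt r\,\tau-\tau^2\bigr)\le\omega_j+\xi_j\tau^2\qquad(r>0,\ \tau\ge0).
\]
In the first case this holds because $rF'(r)\le\bar\omega$. In the second it holds because the left side is at most $g(\tau)$, by \eqref{eq:W}. Taking $\tau=\sqrt r\,F'(r)/(F'(r)+\xi_j)$ gives $rF'(r)^2\le\omega_j(F'(r)+\xi_j)$. So Lemma~\ref{lem:step} applies with $f=F/\omega_j$, $q=\xi_j/\omega_j$, $y=y_{j-1}$, $z=Au_j$ and $v=t_j^2N/\kappa$. It yields
\begin{equation}\label{eq:oneblock}
F(\norm{y_{j-1}}^2)-F(\norm{y_j}^2)\le\frac N\kappa(\omega_j+\xi_jt_j^2)+\omega_j\Bigl(\Delta_j-\frac N\kappa\Bigr).
\end{equation}

\emph{Step 3: summation.} Sum \eqref{eq:oneblock} over $j$. Since the weights $\omega_j$ are positive and nonincreasing, summation by parts and \eqref{eq:budget} bound the sum of the last terms by $\bar\omega(\chi-\Delta_0)$. With \eqref{eq:shift}, we get
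\[
F(\norm{y_0}^2)-F(\norm{y_J}^2)\le\delta\bar\omega+G(h_B)/\kappa+\bar\omega(\chi-\Delta_0).
\]
Let $\zeta=\norm{Au_0}^2$ and $\eta=\eta(\chi)$. From $\Delta_0=\zeta-1-\log\zeta\le\chi$ we obtain $\zeta\ge\eta$, and so
\[
\chi-\Delta_0=\log(\zeta/\eta)-(\zeta-\eta)\le\log(\zeta/\eta).
\]
The hypothesis on $R$ gives $\norm{y_0}^2\ge(\zeta/\eta)\sigma^2$. Therefore $F(\norm{y_0}^2)\ge\Psi(\sigma)+\bar\omega(\chi-\Delta_0)$. As $\bar\omega\le\Psi(\sigma)$, we conclude that
\begin{equation}\label{eq:head}
(1-\delta)\Psi(\sigma)\le G(h_B)/\kappa+\Psi(\norm{y_J}).
\end{equation}

\emph{Step 4: the small entries.} Let $u=h_{T^c\setminus B}$ and $\tau=\theta\sigma$. If $\norm u_\infty>\tau$, then $B$ contains $J_0N$ entries of magnitude greater than $\tau$. In that case $G(h_B)\ge J_0N\theta g(\sigma)>K\kappa g(\sigma)$, contrary to \eqref{eq:apriori}. Thus $\norm u_\infty\le\tau$, and $G(u)\ge\norm u_1g(\tau)/\tau$.

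Let $N'=\lceil M\kappa\rceil\le2M\kappa$. We have $(t-1)^2\le t^2-1-\log t^2$ for $t>0$. So by the LDIP, every $N'$-sparse unit vector $w$ supported in $T^c$ satisfies
\[
\norm{Aw}\le1+\sqrt{\chi+N'/\kappa}\le(1+\delta)\sqrt{N'/\kappa}.
\]
If $u$ is cut into sorted blocks of length $N'$, their Euclidean norms sum to at most $\sqrt{N'}\,\tau+\norm u_1/\sqrt{N'}$. Hence
\[
\norm{Au}/\sqrt\kappa\le s_0+(1+\delta)\norm u_1/\kappa,\qquad s_0:=4M\tau=\delta^K\sigma.
\]
Lemma~\ref{lem:basic}(d) gives $\Psi(s_0)\le\delta\Psi(\sigma)$, and \eqref{eq:W} gives
\[
\Psi'(s_0)=\frac{2W(s_0)}{s_0}\le\frac{g(\tau)/\tau}{1-1/(8M)}\le(1+\delta)\frac{g(\tau)}\tau.
\]
By concavity, $\Psi(\norm{Au}/\sqrt\kappa)\le\delta\Psi(\sigma)+(1+\delta)^2G(u)/\kappa$. Since $\sqrt\kappa\,y_J=Ah-Au$, subadditivity and \eqref{eq:head} give
\[
(1-2\delta)\Phi_\kappa(R)\le(1+\delta)^2G(h_{T^c})+\Phi_\kappa(\norm{Ah}).
\]
This implies \eqref{eq:lower}, because $(1-2\delta)/(1+\delta)^2\ge1-4\delta$.
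\end{IEEEproof}

We turn to the matching construction. We begin with a version that loses a constant factor.

\begin{lemma}\label{lem:crude}
There is an absolute constant $C$ with the following property. If $I_0\subset[n]$ is deterministic and $|I_0|\ge n/5$, then w.h.p.\ every $y\in\R^m$ equals $Aw$ for some $w$ supported in $I_0$ with $G(w)\le C\Phi_\kappa(\norm y)$.
\end{lemma}
\begin{IEEEproof}
We use the $\ell^1$ quotient property of Gaussian matrices \cite{woj}, \cite[Ch.~11]{fr}. It states that if $|I_0|\ge2m$, then with probability $1-e^{-\Omega(m)}$ every $y$ equals $Av$ for some $v$ supported in $I_0$ with
\[
\norm v_1\le C_0\sqrt{m/\log(e|I_0|/m)}\,\norm y,
\]
where $C_0$ is absolute. For large $n$ the right side is at most $C_1\sqrt\kappa\,\norm y$, with $C_1\ge1$ absolute. Since $\log n=o(m)$, w.h.p.\ all columns of $A$ also have norm at most $2$.

Let $N=\lceil16C_1^2\kappa\rceil$ and $y\ne0$. Following Maurey \cite{pisier}, let $v'$ be the average of $N$ independent vectors, each equal to $\norm v_1\operatorname{sign}(v_i)e_i$ with probability $|v_i|/\norm v_1$. Then $\E\norm{y-Av'}^2\le4\norm v_1^2/N\le\norm y^2/4$. So some $N$-sparse $v'$ has $\norm{v'}_1\le\norm v_1$ and $\norm{y-Av'}\le\norm y/2$. With $\sigma=\norm y/\sqrt\kappa$, Jensen's inequality gives $G(v')\le Ng(\norm v_1/N)\le Ng(\sigma)$.

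Repeat this on the successive residuals, and let $w$ be the sum of the resulting vectors, which converges geometrically. Then $Aw=y$. Since $g(t)\le2\int_{t/2}^tg(s)\,ds/s$,
\[
G(w)\le N\sum_{i\ge0}g(2^{-i}\sigma)\le2N\int_0^\sigma\frac{g(s)}s\,ds\le2N\Psi(\sigma).
\]
\end{IEEEproof}

To remove the constant we reduce the residual greedily, using fresh columns at each step. This scheme is adapted from successive encoding for sparse regression codes \cite{vst}. Here the coefficients are chosen according to the penalty.

\begin{proposition}\label{prop:upper}
Fix $\bar\sigma,\varepsilon>0$. Let $I\subset[n]$ be deterministic with $|I|\ge n/2$, and let $y$ be independent of $A_I$ with $\norm y\le\bar\sigma\sqrt\kappa$ w.h.p. Then w.h.p.\ there is $w$ supported in $I$ with $Aw=y$ and $G(w)\le(1+\varepsilon)\Phi_\kappa(\norm y)$.
\end{proposition}
\begin{IEEEproof}
Condition on $y$, and assume $0<\norm y\le\bar\sigma\sqrt\kappa$. Take $K$ from Lemma~\ref{lem:basic}(d). Fix $\delta\in(0,1/4)$ and an integer $J$ with $(1-\delta^2/2)^{J/2}\le\delta^K$. Choose disjoint sets $I_0,\dots,I_J\subset I$ with $|I_0|=\lfloor n/4\rfloor$ and $|I_j|=n':=\lfloor n/(4J)\rfloor$ for $j\ge1$. Let $N=\lfloor\delta\kappa\rfloor$ and $y_0=y$, and write $\sigma_j=\norm{y_j}/\sqrt\kappa$.

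Given $y_{j-1}$, choose $z_j\in[\delta,1]$ with
\begin{equation}\label{eq:zj}
g(z_j\sigma_{j-1})\le(1+\delta)z_j(2-z_j)W(\sigma_{j-1}).
\end{equation}
This is possible: since $g(t)/t$ is nonincreasing, restricting the infimum in \eqref{eq:defs} to $[\delta,1]$ increases it by a factor of at most $2/(2-\delta)$. Let $S_j\subset I_j$ index the $N$ columns whose inner products with $y_{j-1}$ are largest. Put
\[
w^j=z_j\sigma_{j-1}\mathbf 1_{S_j},\qquad y_j=y_{j-1}-Aw^j.
\]

The mean of the $N$ largest of $n'$ independent standard normal variables is $(1+o(1))t$ in probability, where $t=\sqrt{2\log(n'/N)}$. Indeed, for fixed $\gamma\in(0,1)$ the number exceeding $(1-\gamma)t$ is binomial with mean much larger than $N$, while the expected total excess over $t$ is at most $n'e^{-t^2/2}=N$. Here $t/\sqrt m\sim\kappa^{-1/2}$. So the component of $A\mathbf 1_{S_j}$ along $y_{j-1}$ is $(\delta+o(1))\sqrt\kappa$. The components of the columns orthogonal to $y_{j-1}$ are independent of the selection, so the orthogonal part of $A\mathbf 1_{S_j}$ has squared norm $(\delta+o(1))\kappa$. The conditional laws of these two quantities do not depend on $y_{j-1}$. Therefore
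\[
\sigma_j^2/\sigma_{j-1}^2=(1-\delta z_j)^2+\delta z_j^2+o(1)
\]
in probability, uniformly in $y$. Since $z_j(2-z_j)\ge\max\{z_j^2,\delta\}$, w.h.p.\ all $j\le J$ satisfy
\begin{equation}\label{eq:drop}
1-\sigma_j^2/\sigma_{j-1}^2\ge(1-2\delta)\,\delta z_j(2-z_j)\ge\delta^2/2.
\end{equation}

The concave function $r\mapsto\Psi(\sqrt r)$ has derivative $W(\sqrt r)/r$, so
\[
\Psi(\sigma_{j-1})-\Psi(\sigma_j)\ge(1-\sigma_j^2/\sigma_{j-1}^2)\,W(\sigma_{j-1}).
\]
Together with \eqref{eq:zj} and \eqref{eq:drop}, this gives
\[
G(w^j)\le\frac{1+\delta}{1-2\delta}\,\kappa\bigl(\Psi(\sigma_{j-1})-\Psi(\sigma_j)\bigr).
\]
By \eqref{eq:drop}, $\sigma_J\le\delta^K\sigma_0$. Lemma~\ref{lem:crude} provides $w^0$ supported in $I_0$ with $Aw^0=y_J$ and $G(w^0)\le C\delta\Phi_\kappa(\norm y)$. Then $w=\sum_{j=0}^Jw^j$ satisfies $Aw=y$ and
\[
G(w)\le\Bigl(\frac{1+\delta}{1-2\delta}+C\delta\Bigr)\Phi_\kappa(\norm y).
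\]
Choosing $\delta$ small completes the proof.
\end{IEEEproof}

For the strong threshold we also need a support on which $A$ contracts as much as Lemma~\ref{lem:ldip} allows. We combine a second moment estimate with concentration, a device due to Frieze \cite{frieze}.

\begin{lemma}\label{lem:bad}
Fix $\eta'\in(\eta(1/c),1)$. W.h.p.\ there is $T\subset\{1,\dots,\lfloor n/2\rfloor\}$ with $|T|=k$ and $\norm{A\mathbf 1_T}^2\le\eta'k$.
\end{lemma}
\begin{IEEEproof}
Fix $\zeta\in(\eta(1/c),\eta')$, so that $\chi:=\zeta-1-\log\zeta<1/c$. Take $k$ disjoint groups of $N=\lfloor n/(2k)\rfloor$ indices among the first $\lfloor n/2\rfloor$. Consider the $N^k$ sets $T$ with one index in each group, and put $u_T=\mathbf 1_T/\sqrt k$. Let $Z$ count those with $\norm{Au_T}^2\le\zeta$. By Cram\'er's theorem, $\E Z=N^ke^{-m\chi/2+o(m)}$.

If $|T\cap T'|=qk$, then $\langle u_T,u_{T'}\rangle=q$. For $\gamma\ge0$, the probability that both sets are counted is at most
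\[
\E\,e^{-\frac{m\gamma}2(\norm{Au_T}^2+\norm{Au_{T'}}^2-2\zeta)}
=\exp\Bigl(-\frac m2\Bigl[\log\bigl((1+\gamma)^2-\gamma^2q^2\bigr)-2\gamma\zeta\Bigr]\Bigr).
\]
Take $\gamma=(1-q/2)\gamma_0$ with $\gamma_0=1/\zeta-1$. Using $(2-q)(1+q)\ge2$ and then Taylor's theorem,
\begin{align*}
(1+\gamma)^2-\gamma^2q^2&=1+(2-q)\gamma_0+\tfrac14(2-q)^2(1-q^2)\gamma_0^2\\
&\ge1+(2-q)\gamma_0+\tfrac12(2-q)(1-q)\gamma_0^2\ \ge\ (1+\gamma_0)^{2-q}.
\end{align*}
As $2\gamma\zeta=(2-q)(1-\zeta)$, the probability is at most $e^{-(2-q)m\chi/2}$. At most $N^{2k-i}\binom ki$ ordered pairs have $|T\cap T'|=i$. Hence
\[
\frac{\E Z^2}{(\E Z)^2}\le e^{o(m)}\sum_{i=0}^k\binom ki\Bigl(\frac{e^{m\chi/(2k)}}N\Bigr)^i\le e^{o(m)}2^k=e^{o(m)},
\]
where we used $e^{m\chi/(2k)}=(n/k)^{c\chi+o(1)}\le N$ for large $n$. So $\P(Z>0)\ge e^{-o(m)}$.

The variable $Y=\min_T\norm{Au_T}$ is a $1$-Lipschitz function of $A$ in the Frobenius norm. Gaussian concentration gives $\P(|Y-\E Y|\ge t)\le2e^{-mt^2/2}$. Since $\P(Y\le\sqrt\zeta)\ge e^{-o(m)}$, we get $\E Y\le\sqrt\zeta+o(1)$, and then $Y\le\sqrt{\eta'}$ w.h.p.
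\end{IEEEproof}

Fix $0\le\alpha\le\beta$ with $\beta>0$. Let $\X$ be the set of vectors in $\R^n$ with at most $k$ nonzero entries, all having magnitude in $[\alpha,\beta]$. In contrast with \eqref{eq:wc}, these bounds concern only the signal.

\begin{theorem}[$G$ exact recovery thresholds]\label{thm:main}
Let $g$ satisfy I--III, and let $A$ be Gaussian with $m\sim2ck\log(n/k)$ as in \eqref{eq:regime}.
\begin{enumerate}[(a)]
\item For each $n$, let $x\ne0$ be deterministic with $\norm x_0\le k$ and $\norm x\le\beta\sqrt k$. If $c>\limsup k_G(x)/k$, then w.h.p.\ $x$ is recovered by \eqref{eq:geq}. If $c<\liminf k_G(x)/k$, then w.h.p.\ recovery fails.
\item Let $c^*=\sup\{\cs(a):\alpha\le a\le\beta,\ a>0\}$. If $c>c^*$, then w.h.p.\ every $x\in\X$ is recovered by \eqref{eq:geq}. If $c<c^*$, then w.h.p.\ recovery fails for some $x\in\X$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
\emph{Recovery.} Let $\chi_0=0$ in case (a) and $\chi_0=1/c$ in case (b). Write $r(v)=\min\{\norm v,\norm x\}$. There is $c'<c$ such that, for large $n$, all $x$ under consideration and all $v$,
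\[
G(x)-G(x+v)\le\Phi_{c'k}\bigl(\sqrt{\eta(\chi_0)}\,r(v)\bigr).
\]
In case (a) this follows from \eqref{eq:kG2}. In case (b), take $c'\in(c^*,c)$. Each nonzero magnitude $a=|x_i|$ satisfies
\[
\Phi_{c'}\bigl(a\sqrt{\eta(1/c)}\bigr)\ge\Phi_{c'}\bigl(a\sqrt{\eta(1/c')}\bigr)\ge g(a),
\]
so we may sum \eqref{eq:scalar} over the support of $x$ and use Lemma~\ref{lem:basic}(c).

Choose $\chi>\chi_0$ and $\rho<1$ with $\rho^2>c'\eta(\chi_0)/(c\,\eta(\chi))$. Lemma~\ref{lem:basic}(c) and the concavity of $\Phi_\kappa$ give, for large $n$,
\begin{equation}\label{eq:gain}
G(x)-G(x+v)\le\rho\,\Phi_\kappa\bigl(\sqrt{\eta(\chi)}\,r(v)\bigr).
\end{equation}
Let $T=\supp x$. Apply Proposition~\ref{prop:lower} with $\bar\sigma=2\beta/\sqrt c$ and $\varepsilon=(1-\rho)/2$. By Lemma~\ref{lem:ldip} its hypothesis holds w.h.p., and in case (b) it holds for all supports at once. On this event, every $h\in\R^n$ satisfies
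\begin{equation}\label{eq:cost}
G(h_{T^c})\ge\tfrac{1+\rho}2\,\Phi_\kappa(R)-\Phi_\kappa(\norm{Ah}),\qquad R:=\sqrt{\eta(\chi)}\,r(h_T).
\end{equation}
Let $h\in\ker A\setminus\{0\}$. If $h_T=0$, then $G(x+h)=G(x)+G(h)>G(x)$. Otherwise $R>0$, and \eqref{eq:gain} and \eqref{eq:cost} give
\[
G(x+h)-G(x)=G(h_{T^c})-\bigl(G(x)-G(x+h_T)\bigr)\ge\tfrac{1-\rho}2\,\Phi_\kappa(R)>0.
\]

\emph{Failure in (a).} Choose $c'>c$ with $k_G(x)>c'k$ for large $n$, and $\varepsilon>0$ with $(1+\varepsilon)^4<c'/c$. By the definition of $k_G$ and Lemma~\ref{lem:basic}(c), for large $n$ there is a deterministic $v$, supported in $T=\supp x$, with $\norm v\le\norm x$ and
\[
G(x)-G(x+v)>\Phi_{c'k}(\norm v)\ge(1+\varepsilon)^2\Phi_\kappa(\norm v).
\]
The vector $Av$ is independent of $A_{T^c}$, and w.h.p.\ $\norm{Av}\le(1+\varepsilon)\norm v$. By Proposition~\ref{prop:upper}, w.h.p.\ there is $w$ supported in $T^c$ with $Aw=-Av$ and $G(w)\le(1+\varepsilon)^2\Phi_\kappa(\norm v)$. Then $x+v+w$ is feasible and $G(x+v+w)<G(x)$.

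\emph{Failure in (b).} Choose a positive $a\in[\alpha,\beta]$ with $\cs(a)>c$. Then there are $\eta'\in(\eta(1/c),1)$ and $\varepsilon>0$ with $(1+\varepsilon)\Phi_c(a\sqrt{\eta'})<g(a)$. Let $T$ minimize $\norm{A\mathbf 1_T}$ among the $k$-subsets of the first $\lfloor n/2\rfloor$ indices, and let $x=a\mathbf 1_T\in\X$. The vector $Ax$ is independent of the remaining columns. By Lemma~\ref{lem:bad} and Proposition~\ref{prop:upper}, w.h.p.\ some $w$ satisfies $Aw=Ax$ and
\[
G(w)\le(1+\varepsilon)\Phi_\kappa\bigl(a\sqrt{\eta'k}\bigr)=(1+\varepsilon)\,k\,\Phi_{\kappa/k}\bigl(a\sqrt{\eta'}\bigr)<kg(a)=G(x).
\]
\end{IEEEproof}

Recovery depends only on $\ker A$. The theorem therefore also holds for a uniformly random matrix with orthonormal rows.

\begin{remark}\label{rem:wc}
Let $g$ be $g_p$ or $\gf$ with fixed parameters, let $\alpha>0$, and let $x\in\X$ be deterministic with $k$ nonzero entries. Then \eqref{eq:wc} fails w.h.p., whatever the value of $c$. To see this, take a set $S$ of $m$ indices outside $\supp x$. The Gaussian matrix $[A_S,\ Ax/\norm x]$ has a uniformly distributed kernel. So $A_S^{-1}Ax$ has the law of $\norm x(\xi_1,\dots,\xi_m)/\xi_0$, with independent standard normal $\xi_i$. It follows that $m\,g(\alpha_0)\le m\alpha_0=O(\sqrt k)$ in probability, whereas $kg(2\beta_0)\ge kg(\alpha)$.
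\end{remark}

\begin{corollary}[$\Gf$ exact recovery]\label{cor:firm}
Let $G=\Gf$. For $a\ge\mu$ we have $\cw(a)=1/y$, where $y>1$ solves
\[
y-\log y=2+2\log(a/\mu).
\]
Suppose further that $\mu\le\alpha$ and $c\le1/2$, and put
\[
\mu_{\mathrm w}=\alpha\,c^{-1/2}e^{1-1/(2c)},\qquad\mu_{\mathrm s}=\sqrt{\eta(1/c)}\,\mu_{\mathrm w}.
\]
If $\mu<\mu_{\mathrm w}$, any given $x\in\X$ is recovered w.h.p. If $\mu>\mu_{\mathrm w}$, recovery of any given vector with $k$ nonzero entries of magnitude $\alpha$ fails w.h.p. If $\mu<\mu_{\mathrm s}$, then w.h.p.\ every $x\in\X$ is recovered. If $\mu>\mu_{\mathrm s}$, then w.h.p.\ recovery fails for some $x\in\X$.
\end{corollary}
\begin{IEEEproof}
For $\sigma\le\mu$, the quotient defining $W$ equals $\frac\sigma2\cdot\frac{1-\sigma z/(2\mu)}{1-z/2}$, whose infimum is $\sigma/2$. For $\sigma\ge\mu$, we have $\mu/2=W(\mu)\le W(\sigma)\le g(\sigma)=\mu/2$. Thus
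\[
\Psi(\sigma)=\begin{cases}\sigma&\text{if }\sigma\le\mu,\\ \mu\bigl(1+\log(\sigma/\mu)\bigr)&\text{if }\sigma\ge\mu.\end{cases}
\]
For $a\ge\mu$ we have $a/\sqrt{\cw(a)}\ge\mu$, and \eqref{eq:cwcs} becomes the stated equation for $y$. Since $g$ is constant on $[\mu,\infty)$, both $\cw$ and $\cs$ decrease there, so their maxima over $[\alpha,\beta]$ are attained at $\alpha$. For $c\le1/2$ and $\vartheta>0$, the number $\Phi_c(\vartheta\alpha)-\mu/2$ has the same sign as $\vartheta\mu_{\mathrm w}-\mu$. Take $\vartheta=1$ and $\vartheta=\sqrt{\eta(1/c)}$, and apply Lemma~\ref{lem:scalar} and Theorem~\ref{thm:main}.
\end{IEEEproof}

\begin{corollary}[$\ell^p$ exact recovery]\label{cor:lp}
Let $g(t)=|t|^p$ with $0<p\le1$, and put
\[
K_p=\frac{(2-p)^{2-p}}{p\,(2-2p)^{1-p}}\quad(p<1),\qquad K_1=1.
\]
Then $\cw=K_p^{-2/(2-p)}$, and $\cs$ is the solution of $c^{2-p}\eta(1/c)^pK_p^2=1$. If $c>\cw$, any given $k$-sparse vector is recovered w.h.p. If $c<\cw$, recovery of any given vector with $k$ nonzero entries of equal magnitude fails w.h.p. If $c>\cs$, then w.h.p.\ all $k$-sparse vectors are recovered. If $c<\cs$, then w.h.p.\ recovery fails for one of them.
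\end{corollary}
\begin{IEEEproof}
For $p<1$, the function $z^{p-1}/(2-z)$ is minimized at $z=(2-2p)/(2-p)$, with value $pK_p/2$. For $p=1$ its infimum is $1/2$. Hence $\Psi(\sigma)=K_p\sigma^p$, and \eqref{eq:cwcs} gives the constants, independently of $a$. By homogeneity we may rescale the signal so that $\norm x_\infty\le1$. Now apply Lemma~\ref{lem:scalar} and Theorem~\ref{thm:main} with $\alpha=0$ and $\beta=1$.
\end{IEEEproof}

\begin{corollary}[$G_p$ exact recovery]\label{cor:p}
Let $G=G_p$ with $p<1$ and $\lambda>0$. For signals with $k$ nonzero entries of magnitude $a$, both thresholds are strictly below those of $\ell^1$: $\cw(a)<1$ and $\cs(a)<e$. For each $p$, these constants depend only on $a/\lambda$. As $a/\lambda\to\infty$,
\[
\cw(a)\sim\begin{cases}K_p^{-2/(2-p)}&\text{if }0<p<1,\\ 1/\log(a/\lambda)&\text{if }p=0,\\ 1/\bigl(2\log(a/\lambda)\bigr)&\text{if }p<0.\end{cases}
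\]
\end{corollary}
\begin{IEEEproof}
The strict inequalities follow from Lemma~\ref{lem:scalar}. By \eqref{eq:gp}, $\lambda$ only rescales the argument and the value of $g_p$, so we may take $\lambda=1$. As $\sigma\to\infty$, \eqref{eq:gp} shows that $g(\sigma)$ is asymptotic to $\sigma^p/p$, to $\log\sigma$, or to a positive constant, in the three cases.

Let $p_+=\max\{p,0\}$. Then $g(\sigma z)/g(\sigma)\to z^{p_+}$ uniformly on $[z_0,1]$, for each $z_0>0$. For $z\le z_0$, the quotient defining $W$ is at least $g(\sigma z_0)/(2z_0)$. This exceeds $g(\sigma)$ if $z_0$ is small and $\sigma$ is large, so such $z$ may be ignored. Therefore $W(\sigma)/g(\sigma)$ tends to $pK_p/2$ if $p>0$, and to $1$ if $p\le0$. Integrating, $\Psi(\sigma)/g(\sigma)$ is asymptotic to $K_p$, to $\log\sigma$, or to $2\log\sigma$.

Write $c=\cw(a)$. Since $c\le1$, we have $a/\sqrt c\to\infty$, and the equation $c\Psi(a/\sqrt c)=g(a)$ gives, respectively,
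\[
c^{1-p/2}K_p\to1,\qquad\sqrt c\,\log(a/\sqrt c)\sim\sqrt{\log a},\qquad2c\log(a/\sqrt c)\to1.
\]
In the last two cases $c\to0$, so $\sqrt c\log c\to0$, and the claims follow.
\end{IEEEproof}

\section{Stability}\label{sec:stab}

We now allow noise of size $\epsilon$, and a signal $\tilde x=x+z$ consisting of a sparse part $x$ and a tail $z$ supported outside $\supp x$. Given $b$ with $\norm{A\tilde x-b}\le\epsilon$, consider
\begin{equation}\label{eq:gineq}
\min_wG(w)\ \text{ subject to }\norm{Aw-b}\le\epsilon.
\end{equation}
The stability theorem of \cite{wc} requires the noise and the tail to be small compared with the entries of all basic solutions of $Aw=b$. The following bound places no restriction on either.

\begin{theorem}[$G$ stability]\label{thm:stab}
Assume the condition for recovery in part (a) or (b) of Theorem~\ref{thm:main}. There is a constant $C$, independent of $n$, such that w.h.p.\ the following holds for the given $x$ in case (a), and for every $x\in\X$ in case (b). For all $z$, $b$ and $\epsilon\ge0$ as above, every $x^*$ that is feasible for \eqref{eq:gineq} and has $G(x^*)\le G(\tilde x)$ satisfies
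\begin{equation}\label{eq:stab}
G(x^*-\tilde x)\le C\bigl(\Phi_k(\epsilon)+G(z)\bigr).
\end{equation}
In particular, this holds for every global minimizer of \eqref{eq:gineq}.
\end{theorem}
\begin{IEEEproof}
Work on the event on which \eqref{eq:cost} holds. Let $T=\supp x$ and $h=x^*-\tilde x$, so that $\norm{Ah}\le2\epsilon$, and let $R$ be as in \eqref{eq:cost}. By hypothesis,
\begin{equation}\label{eq:basicineq}
G(x+h_T)+G(z+h_{T^c})\le G(x)+G(z).
\end{equation}
The triangle inequality and \eqref{eq:gain} give
\begin{equation}\label{eq:tail}
G(h_{T^c})\le G(x)-G(x+h_T)+2G(z)\le\rho\,\Phi_\kappa(R)+2G(z).
\end{equation}
Comparing with \eqref{eq:cost}, we obtain
\begin{equation}\label{eq:Rbound}
\tfrac{1-\rho}2\,\Phi_\kappa(R)\le2\Phi_\kappa(\epsilon)+2G(z).
\end{equation}
Lemma~\ref{lem:basic}(c) gives $G(h_T)\le\Phi_k(\norm{h_T})$. By \eqref{eq:basicineq}, we also have
\[
G(h_T)\le G(x)+G(x+h_T)\le2\Phi_k(\norm x)+G(z).
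\]
Using whichever of $\norm{h_T}$ and $\norm x$ is smaller,
\begin{equation}\label{eq:headbound}
G(h_T)\le2\eta(\chi)^{-1/2}\Phi_k(R)+G(z).
\end{equation}
Since $\kappa/k\to c$, Lemma~\ref{lem:basic}(c) shows that $\Phi_k$ and $\Phi_\kappa$ agree up to constant factors. Adding \eqref{eq:tail} and \eqref{eq:headbound} and using \eqref{eq:Rbound} proves \eqref{eq:stab}.
\end{IEEEproof}

The number of measurements cannot be reduced at leading order. Under the conditions for failure in Theorem~\ref{thm:main}, \eqref{eq:stab} is w.h.p.\ false already for $\epsilon=0$ and $z=0$.

\begin{corollary}[$\Gf$ and $G_p$ stability]
For $G=\Gf$ or $G=G_p$, under the hypotheses of Theorem~\ref{thm:stab},
\[
G(x^*-\tilde x)\le C\bigl(\sqrt k\,\epsilon+G(z)\bigr).
\]
\end{corollary}
\begin{IEEEproof}
From $g(t)\le|t|$ we get $W(\sigma)\le\sigma/2$. Hence $\Psi(\sigma)\le\sigma$ and $\Phi_k(\epsilon)\le\sqrt k\,\epsilon$.
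\end{IEEEproof}

\section{Conclusion}

For Gaussian measurements and sublinear sparsity, we have determined the weak and strong recovery thresholds of every penalty satisfying I--III, and shown that recovery is stable above them. Both thresholds are computed from one scalar function $\Psi$. They quantify the saving over $\ell^1$ for firm thresholding, $p$-shrinkage, and $\ell^p$.

The results are first-order asymptotics for a fixed penalty. They do not cover arbitrary matrices with $m$ near $2k$, where the data-dependent guarantee of \cite{wc} remains applicable, and they leave open the exact threshold when $k/n$ tends to a positive constant. They also concern global minimizers. Determining how many measurements an efficient algorithm, such as iterative $p$-shrinkage, needs in order to find these minimizers is a separate problem.

\end{document}
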